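\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\policy}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}\textbf{#1}\par\smallskip #2\end{minipage}}\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Achievable regret in structured multi-armed bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic $K$-armed bandit problem when the vector of means is known to lie in an arbitrary set $\Theta$, and we ask which instance-dependent regret bounds can be achieved in finite time. The answer is a Helly theorem. If a bound can be achieved on every $K$ elements of $\Theta$, then an explicit index policy achieves it on all of $\Theta$ and at all horizons, up to a factor polynomial in $K$ and an iterated logarithm. Both losses are necessary, and bounded regret stays bounded. For linear bandits in dimension $d$, it suffices to look at $d+2$ elements, up to factors polynomial in $d$ and logarithmic in the horizon. We also show, for arbitrary reward distributions, that pulling arms with probabilities inversely proportional to their posterior gaps loses at most a factor $K$ against any policy, whatever the prior and the horizon.
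\end{abstract}

\section{Introduction}

We consider the stochastic multi-armed bandit problem of \cite{Rob52}, played with prior knowledge. There are $K\ge2$ arms. Arm $i$ holds a sequence of i.i.d.\ rewards $Y^{(i)}_1,Y^{(i)}_2,\dots$ with mean $\theta_i$, the sequences are independent, and the $s$th pull of arm $i$ reveals $Y^{(i)}_s$. The vector $\theta$, called the \emph{model}, is unknown. It belongs to a known set $\Theta\subset\R^K$, about which we assume nothing. A \emph{policy} chooses the arm $I_t$ of round $t$ from its earlier observations and an independent random seed. Let $N_i(n)$ be the number of pulls of arm $i$ in the first $n$ rounds, let $\Delta_i(\theta)=\max_j\theta_j-\theta_i$ be its gap, and let $\Delta(\theta)$ be the smallest positive gap. The \emph{regret} is
\[
R_n(\theta)=\sum_{i=1}^K\Delta_i(\theta)\,\E_\theta N_i(n),\qquad n\in\{1,2,\dots,\infty\}.
\]

The best possible regret depends sharply on $\Theta$. For two arms, Bubeck, Perchet and Rigollet \cite{BPR13} showed that it is of order $1/\Delta$, uniformly in $n$, when the best mean and the gap are both known, and of order $\log(n\Delta^2)/\Delta$ when only the gap is known. They put forward two general problems: to find the limits of bounded regret, and to find how it depends on the parameters. At a finite horizon no single policy is best, because regret on one model can be traded for regret on another. Both problems are therefore cases of the following question.
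\begin{quote}
\emph{Given $\Theta$ and a function $B(\theta,n)$, is there a policy with $R_n(\theta)\le B(\theta,n)$ for all $\theta\in\Theta$ and all $n$?}
\end{quote}

\subsection{Contributions}

Our main result, Theorem~\ref{th:helly}, shows that this question can be answered by looking at $K$ models at a time. Suppose that for each $n$ and each choice of $K$ models, some policy has regret at most $B(\cdot,n)$ on these models. That policy may know $n$ and the $K$ models. Then one deterministic policy, which does not know the horizon, satisfies
\[
R_n(\theta)\le CK^3\log K\cdot \ell\Big(K+\min\Big\{n,\frac{B(\theta,n)}{\Delta(\theta)}\Big\}\Big)\cdot B(\theta,n)
\qquad\text{for all $\theta\in\Theta$ and all $n$},
\]
where $\ell(s)$ is of order $\log\log s$. The loss does not depend on the class $\Theta$, and it does not grow with $n$ when $B$ does not. One statement thus covers bounded, logarithmic and polynomial regret, and every trade-off between them.

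Behind this result is an explicit quantity $\Gamma$, defined in \eqref{eq:gamma}, which involves neither policies nor expectations. It controls the regret from above (Theorem~\ref{th:upper}) and from below (Theorem~\ref{th:lower}). For two arms it reduces to one inequality between pairs of models, given in Section~\ref{sec:two}. In Section~\ref{sec:lb} we show that $K$ models cannot be replaced by $K-1$, that the iterated logarithm cannot be removed, and that a polynomial factor in $K$ is needed. We do not know the best exponent of $K$, which lies between $1$ and $3$.

Two further results complement the main one. In Section~\ref{sec:random} we allow arbitrary reward distributions and study a randomized policy that depends on a prior. Its Bayes regret is at most $K$ times the optimum, with no additive term and no dependence on the horizon. For a suitable prior it meets any finite list of achievable regret bounds within a factor $K$, up to an arbitrarily small additive term. In Section~\ref{sec:linear} we treat linear bandits, where the number of arms can be huge. There $d+2$ models suffice, and the loss is of order $d^2\log d\,\log^2n$, whatever the number of arms.

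Our aim is to describe what can be achieved. Computing the index requires a maximization over $\Theta$, and we make no claim that this is tractable for every class.

\subsection{Related works}

The asymptotic theory of structured bandits goes back to \cite{LR85,ATA89,GL97}. It identifies the coefficient of $\log n$ in the regret of consistent policies. It says little when this coefficient is zero or when the horizon is moderate. Finite-time bounds whose leading term is this coefficient, or a multiple of it, were obtained in \cite{JZ20,WF23}. That the coefficient is not the right benchmark at finite horizons was stressed in \cite{JZ20,MMZ22}. Finite-time lower bounds are known for unstructured bandits \cite{GMS19,Lat18} and for side observations \cite{WGS15}. In the unstructured case \cite{Lat15} describes the achievable trade-offs between the worst-case regrets against each arm. For general classes, the decision--estimation coefficient \cite{FKQR21} addresses the minimax regret, that is, functions $B$ that do not depend on $\theta$. To our knowledge, no matching upper and lower bounds were known for general $\Theta$ and $B$.

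Bounded regret was discovered in \cite{LR84} and quantified in \cite{BPR13,BL13}. Sufficient conditions for general classes, and lower bounds for particular ones, are given in \cite{LM14,TLR20}. Lattimore and Munos \cite{LM14} single out a general problem-dependent lower bound as an open problem, and Theorem~\ref{th:lower} provides one. Theorem~8 of \cite{BPR13} asserts that $\Delta R_n$ must grow like $\log n$ for some $\Delta$ when only the best mean is known. Its authors later noted that the proof is incorrect, and \cite{LM14} refuted the statement. Our results give a general reason for this. With two arms, no argument can improve on the best two-point lower bound by more than an iterated logarithm.

Several of our ideas have precedents. Reducing a problem to its hardest small subproblem is classical in estimation \cite{DL91}, and running a competing policy on a reference model is used in \cite{AKS11,FKQR21}. Our index resembles that of \cite{HT15}. Randomizing inversely to a gap or a cost appears in \cite{AL99,BPR13} and in the harmonic algorithm of \cite{RS94}. The results closest to Section~\ref{sec:random} are those of Guha and Munagala \cite{GM14}, for two arms, and of Sellke and Valiant \cite{SV26}, for any number of independent arms. They show that Thompson sampling makes at most twice the optimal expected number of suboptimal pulls, and \cite{SV26} also simulates a competitor on stored observations. We deal with the regret itself, and with dependent arms.

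\subsection{Basic assumptions}

Except in Section~\ref{sec:random} and Theorem~\ref{th:myopic}, our lower bounds and our hypotheses of the form ``some policy achieves'' refer to Gaussian rewards with unit variance. The corresponding upper bounds hold for all sub-Gaussian rewards, meaning that $\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2/2}$ for all $\lambda\in\R$. The letters $C$ and $c$ denote positive numerical constants.

Let $\N=\{0,1,\dots\}$. For $\eta\in\N^K$ we write $|\eta|=\sum_i\eta_i$ and $\|x\|_\eta^2=\sum_i\eta_ix_i^2$. Let $A$ be an event determined by the seed and the first $\eta_i$ rewards of each arm $i$. The $a$th moment of the Gaussian likelihood ratio of these rewards is $\exp(a(a-1)\|\theta-q\|_\eta^2/2)$. Hence H\"older's inequality gives, for all $\theta,q\in\R^K$ and $a>1$,
\begin{equation}\label{eq:holder}
\P_\theta(A)\ \ge\ \P_q(A)^{a/(a-1)}\exp\Big(-\frac a2\|\theta-q\|_\eta^2\Big).
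\end{equation}
One may take $\eta_i=\infty$ for an arm with $\theta_i=q_i$.

Finally, put $\ell(s)=\log\big(3+\log_2(1+s)\big)$ for $s\ge0$. This function is increasing and larger than $1$. We need the following standard form of the law of the iterated logarithm, proved in the appendix.

\begin{lemma}\label{lem:lil}
Let $\hat\theta_{j,s}$ be the average of the first $s$ rewards of a sub-Gaussian arm $j$, and let $X_j=\sup_{s\ge1}s(\hat\theta_{j,s}-\theta_j)^2/\ell(s)$. Then $\E e^{X_j/8}\le 2e$.
\end{lemma}

\section{The two-armed case}\label{sec:two}

With two arms the answer can be written in closed form. We begin with the observation on which the whole paper rests, and which holds for every $K$.

Fix a policy and $\eta\in\N^K$. Let $\sigma(\eta)$ be the first round in which the policy pulls some arm $i$ for the $(\eta_i+1)$th time, and let $F(\eta)$ be that arm. We call $F(\eta)$ the \emph{frontier} of the policy at $\eta$.

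\begin{lemma}\label{lem:frontier}
We have $\sigma(\eta)\le|\eta|+1$, and $F(\eta)$ is determined by the seed and the first $\eta_i$ rewards of each arm $i$. Moreover, for all $n>|\eta|$ and all $i$,
\[
\E_\theta N_i(n)\ge(\eta_i+1)\,\P_\theta\big(F(\eta)=i\big).
\]
\end{lemma}

\begin{proof}
Before round $\sigma(\eta)$ the policy reads only these $|\eta|$ rewards, each at most once. If $F(\eta)=i$, then arm $i$ has been pulled $\eta_i+1$ times by round $\sigma(\eta)\le n$.
\end{proof}

Thus every adaptive policy contains a test for each \emph{fixed} design $\eta$. From the sample, it must name an arm that it can afford to pull more than $\eta_i$ times.

Now let $K=2$, discard the models with equal means, and fix a horizon $n\le\infty$. Let $M:\Theta\to[1,\infty)$ be a budget for the expected number of suboptimal pulls. Call $M$ \emph{compatible} if
\begin{equation}\label{eq:compat}
M(\theta')\ \ge\ \frac1{14}\min\Big\{n,\frac1{(\theta_i-\theta_i')^2}\Big\}\exp\big(-2M(\theta)(\theta_j-\theta_j')^2\big)
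\end{equation}
whenever $\theta\in\Theta$ has optimal arm $i$, $\theta'\in\Theta$ has optimal arm $j\ne i$, and $M(\theta)\le n/4$.

\begin{theorem}\label{th:two}
\emph{(a)} If some policy makes, on every $\theta\in\Theta$, at most $M(\theta)$ suboptimal pulls in expectation during the first $n$ rounds, then $M$ is compatible.

\emph{(b)} If $M$ is compatible, then some policy makes, on every $\theta\in\Theta$, at most $CM(\theta)\,\ell(M(\theta))$ such pulls in expectation.
\end{theorem}

\begin{proof}[Proof of (a)]
Let $h$ be a finite positive number not exceeding the minimum in \eqref{eq:compat}. Take $\eta_j=\lfloor2M(\theta)\rfloor$ and $\eta_i=\lceil h/2\rceil-1$, so that $|\eta|<n$. Lemma~\ref{lem:frontier} gives $\P_\theta(F(\eta)=j)\le M(\theta)/(\eta_j+1)\le1/2$. Using the lemma again, and then \eqref{eq:holder} with $a=2$,
\[
M(\theta')\ge\frac h2\,\P_{\theta'}\big(F(\eta)=i\big)\ge\frac h8\exp\Big(-\frac12-2M(\theta)(\theta_j-\theta_j')^2\Big).
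\]
Since $8\sqrt e\le14$, this proves \eqref{eq:compat}.
\end{proof}

Part (b) is proved at the end of the next section. Here are two examples, with gaps at most $1$.

If only the best mean is known, then $\theta_i-\theta_i'=\Delta(\theta')$, so $M=\Delta^{-2}$ is compatible with $n=\infty$. This gives regret $C\ell(1/\Delta)/\Delta$ at all horizons, the rate found in \cite{LM14} for the family of Theorem~8 in \cite{BPR13}.

Suppose instead that $\Delta$ is known and that the best mean is known to lie in a closed interval of length $L$. Assume that $n\ge\Delta^{-2}$ and that $h=\min\{n,(\Delta-L)_+^{-2}\}$ is finite. The two differences in \eqref{eq:compat} have absolute values $|\Delta+v|$ and $|\Delta-v|$, with $|v|\le L$. One of these is at least $\Delta$ and the other is at least $(\Delta-L)_+$, so $M=\Delta^{-2}\log(e+\Delta^2h)$ is compatible. Taking $v=-\min\{L,\Delta\}$ shows that a constant budget smaller than $cM$ is not. Up to an iterated logarithm, the minimax regret is therefore $\Delta^{-1}\log(e+\Delta^2h)$. The cases $L=0$ and $L\ge\Delta$ are the two rates of \cite{BPR13}.

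\section{A family of index policies}\label{sec:index}

We now take $K$ arbitrary. The policy receives a budget $M_i(\theta,t)\in(0,\infty]$ for the number of pulls of arm $i$ on model $\theta$ in $t$ rounds. Budgets are nondecreasing in $t$, and $M_i(\theta,\infty)$ denotes the limit. The index of an arm is the largest fraction of its budget that it would use on any model, discounted by how badly that model fits the data. The policy pulls the arm with the smallest index. Set
\[
\alpha=1+\log K,\qquad\kappa=8\alpha K.
\]

\policy{Policy 1. An index policy for a class $\Theta$ and budgets $M$.}{
For each round $t=1,2,\dots$
\begin{itemize}
\item[(1)] For each arm $j$, let $T_j=N_j(t-1)$, let $q_j$ be its empirical mean ($0$ if $T_j=0$), and let $\eta_j=\big\lfloor T_j/(\kappa\,\ell(T_j))\big\rfloor$.
\item[(2)] Pull the first arm $i$ that minimizes
\[
J_i(t)=\sup_{\theta\in\Theta}\ \frac{\eta_i+1}{M_i(\theta,t)}\exp\Big(-\frac\alpha2\|\theta-q\|_\eta^2\Big).
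\]
\end{itemize}}

The index is lower semicontinuous in $q$, so the policy is measurable for every set $\Theta$.

\begin{theorem}\label{th:helly}
Let $\Theta\subset\R^K$, and let $B(\theta,n)\in(0,\infty]$ be nondecreasing in $n$. Assume that for every finite $n$ and all $\theta^1,\dots,\theta^K\in\Theta$, not necessarily distinct, some policy satisfies $R_n(\theta^k)\le B(\theta^k,n)$ for $k=1,\dots,K$. Then Policy~1 with budgets $M_i(\theta,n)=B(\theta,n)/\Delta_i(\theta)$ satisfies, for all $\theta\in\Theta$ and all $n$,
\[
R_n(\theta)\le CK^3\log K\cdot\ell\Big(K+\min\Big\{n,\frac{B(\theta,n)}{\Delta(\theta)}\Big\}\Big)\cdot B(\theta,n).
\]
\end{theorem}

Up to the same loss, the theorem also shows that knowing the horizon does not help, that randomization does not help, and that Gaussian noise is the hardest sub-Gaussian noise.

We derive it from a more precise bound, stated in terms of
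\begin{equation}\label{eq:gamma}
\Gamma(M)=\sup_{\eta\in\N^K}\ \sup_{q\in\R^K}\ \min_{1\le i\le K}\ \sup_{\theta\in\Theta}\ \frac{\eta_i+1}{M_i(\theta,|\eta|+1)}\exp\Big(-\frac\alpha2\|\theta-q\|_\eta^2\Big).
\end{equation}
The policy does not need to know $\Gamma(M)$.

\begin{theorem}\label{th:upper}
Assume that $\Gamma(M)<\infty$. Let $\theta\in\Theta$, $i$ and $n\le\infty$ be such that $M_i(\theta,n)<\infty$, and put $G=2\kappa\,\Gamma(M)\,M_i(\theta,n)$. Then Policy~1 satisfies
\[
\E_\theta N_i(n)\le11\,G\,\ell\big(\min\{n,G\}\big).
\]
\end{theorem}

\begin{proof}
By monotone convergence we may assume that $n$ is finite. Let $X=\frac1{16K}\sum_jX_j$, with $X_j$ as in Lemma~\ref{lem:lil}. By convexity,
\begin{equation}\label{eq:moment}
\E_\theta e^{2X}\le\frac1K\sum_j\E_\theta e^{X_j/8}\le2e.
\end{equation}
In every round, the vectors $\eta$ and $q$ of the policy satisfy
\[
\frac\alpha2\|\theta-q\|_\eta^2\le\frac{\alpha}{2\kappa}\sum_j\frac{T_j(q_j-\theta_j)^2}{\ell(T_j)}\le X.
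\]
Moreover $|\eta|+1\le t$ and the budgets are nondecreasing, so $\min_jJ_j(t)\le\Gamma(M)$ by \eqref{eq:gamma}.

Suppose that $N=N_i(n)\ge1$, and consider the last round $t\le n$ in which arm $i$ is pulled. In that round $T_i=N-1$ and $J_i(t)\le\Gamma(M)$. The true model is one of those in the supremum that defines $J_i(t)$. Hence
\[
\eta_i+1\le y,\qquad\text{where }y=\Gamma(M)\,M_i(\theta,n)\,e^X.
\]
This implies $y\ge1$ and $N-1<\kappa y\,\ell(N-1)$. With $u=2\kappa y=Ge^X$ we obtain
\begin{equation}\label{eq:implicit}
N\le u\,\ell(N).
\end{equation}
Since $\ell(N)\le\ell(n)$, we get $\E_\theta N\le G\,\ell(n)\,\E_\theta e^X\le11\,G\,\ell(n)$.

For the other bound, $\ell(N)\le2\sqrt N$ and \eqref{eq:implicit} give $N\le4u^2$. From the definition of $\ell$,
\[
\ell(4u^2)\le\log2+\ell(u)\le2\ell(u)
\qquad\text{and}\qquad
\ell(u)\le\ell(G)+X\le\ell(G)\,e^X.
\]
Inserting these in \eqref{eq:implicit} yields $N\le2G\,\ell(G)\,e^{2X}$. We conclude with \eqref{eq:moment} and $4e\le11$.
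\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:helly}]
A policy with $R_n(\theta)\le B(\theta,n)$ has $\E_\theta N_i(n)\le M_i(\theta,n)$ for all $i$. The hypothesis and Theorem~\ref{th:lower} below, with $\lambda=1$, therefore give $\Gamma(M)\le eK$. By Theorem~\ref{th:upper}, each suboptimal arm satisfies
\[
\Delta_i(\theta)\,\E_\theta N_i(n)\le176\,e\,\alpha K^2\,B(\theta,n)\ \ell\Big(\min\Big\{n,\,16e\,\alpha K^2\frac{B(\theta,n)}{\Delta(\theta)}\Big\}\Big).
\]
Sum over $i$, and use $\alpha\le C\log K$ and $\ell(16e\alpha K^2x)\le C\ell(K+x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}(b)]
Let $M_i(\theta,t)=M(\theta)$ if arm $i$ is suboptimal and $t\le n$, and let $M_i(\theta,t)=\infty$ otherwise. By Theorem~\ref{th:upper}, it suffices to show that $\Gamma\le C_0$ for some numerical constant $C_0\ge64$.

Suppose that $\Gamma>C_0$. Then there are $\eta$ with $|\eta|<n$, a point $q$, and models $\theta^1,\theta^2$ such that, for $k=1,2$, arm $k$ is suboptimal in $\theta^k$ and
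\[
x_k:=\frac{\eta_k+1}{M(\theta^k)}>C_0\exp\Big(\frac12\|\theta^k-q\|_\eta^2\Big).
\]
Say $x:=x_1\ge x_2$, and put $\delta=\theta^1-\theta^2$. The triangle inequality gives $\eta_1\delta_1^2+\eta_2\delta_2^2\le8\log x$. Since $M\ge1$, we have $\eta_k+1\le2\eta_k$. Therefore
\[
2M(\theta^2)\delta_2^2\le\frac{4\eta_2\delta_2^2}{C_0}\le\frac12\log x
\qquad\text{and}\qquad
\min\{n,\delta_1^{-2}\}\ge\frac{\eta_1+1}{16\log x}.
\]
Also $M(\theta^2)\le n/C_0\le n/4$, so \eqref{eq:compat} applies with $\theta=\theta^2$ and $\theta'=\theta^1$. It gives $\sqrt x\le224\log x$. As $x>C_0$, this is false when $C_0$ is large enough.
\end{proof}

\section{A family of randomized policies}\label{sec:random}

The iterated logarithm in Theorem~\ref{th:helly} comes from an interaction between many models. A prior can keep track of this interaction. In this section a model $\theta$ specifies arbitrary reward distributions with finite means.

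Let $\rho$ be a prior on pairs $(\theta,\tau)$, where $\tau\in\{1,2,\dots,\infty\}$ is a hidden horizon, and assume that the gaps are integrable under $\rho$. Given $(\theta,\tau)$, the rewards are drawn according to $\theta$. The cost of arm $i$ in round $t$ is $c_t(i)=\Delta_i(\theta)\one\{t\le\tau\}$. Let $H_t$ denote the arms and rewards before round $t$.

\policy{Policy 2. A randomized policy for a prior $\rho$.}{
For each round $t=1,2,\dots$ compute $\bar c_t(i)=\E[c_t(i)\mid H_t]$ for every arm $i$.
\begin{itemize}
\item[(1)] If $\bar c_t(i)=0$ for some $i$, pull the first such arm.
\item[(2)] Otherwise pull arm $i$ with probability $p_t(i)=\dfrac{1/\bar c_t(i)}{\sum_j1/\bar c_t(j)}$.
\end{itemize}}

We write $R$ for the regret of this policy and $R^\pi$ for that of another policy $\pi$.

\begin{theorem}\label{th:complete}
Let $(\theta^k,n_k)$, $k=1,\dots,m$, be models and horizons, with $n_k=\infty$ allowed. Suppose that some policy $\pi$ has $R^\pi_{n_k}(\theta^k)\le B_k<\infty$ for all $k$. Then for every $\varepsilon>0$ there is a prior on these $m$ pairs for which Policy~2 satisfies
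\[
R_{n_k}(\theta^k)\le KB_k+\varepsilon\qquad\text{for all }k.
\]
\end{theorem}

This follows from a bound that holds for every prior.

\begin{theorem}\label{th:bayes}
For every prior $\rho$ and every policy $\pi$, Policy~2 satisfies
\[
\int R_\tau(\theta)\,d\rho(\theta,\tau)\le K\int R^\pi_\tau(\theta)\,d\rho(\theta,\tau).
\]
\end{theorem}

During its first $n$ rounds, the policy is the same for $\tau=n$ and for $\tau=\infty$. So the policy with $\tau=\infty$ is within a factor $K$ of the optimal Bayes regret at all horizons at once. In particular, its Bayes regret is bounded as soon as that of some policy is.

\begin{proof}
Run $\pi$ on the same reward sequences, with an independent seed $U$, and let $I^\pi_s$ be its arms. Let $F_t$ and $\sigma_t$ be the frontier of $\pi$ and the corresponding round, taken at the counts $\eta=(N_i(t-1))_i$ of Policy~2. By Lemma~\ref{lem:frontier}, $\sigma_t\le t$, and $F_t$ is a function of $U$ and $H_t$.

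If $I_t=F_t$, then the reward that Policy~2 collects in round $t$ is the one that $\pi$ collects in round $\sigma_t$. Different rounds of Policy~2 collect different rewards, so they are matched to different rounds of $\pi$. Costs are nonnegative and nonincreasing in time. Hence, on every trajectory,
\begin{equation}\label{eq:charge}
\sum_{t\ge1}c_t(I_t)\one\{I_t=F_t\}\le\sum_{s\ge1}c_s(I^\pi_s).
\end{equation}
Given $H_t$, the three variables $U$, $I_t$ and $(\theta,\tau)$ are independent. In both cases of the policy, the product $p_t(i)\bar c_t(i)$ is the same for all arms $i$. Therefore
\[
\E\big[c_t(I_t)\one\{I_t=F_t\}\mid H_t,U\big]=p_t(F_t)\,\bar c_t(F_t)=\frac1K\sum_ip_t(i)\bar c_t(i)=\frac1K\,\E[c_t(I_t)\mid H_t].
\]
Taking expectations in \eqref{eq:charge} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Fix $\delta\in(0,1)$ with $\frac{\delta}{1-\delta}K\max_kB_k\le\varepsilon$. For $w$ in the probability simplex of $\R^m$, run Policy~2 with the prior $\rho_k=(1-\delta)w_k+\delta/m$, and put $g_k(w)=R_{n_k}(\theta^k)-KB_k$.

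We first check that $g_k$ is lower semicontinuous. For a fixed history, $\bar c_t(i)$ is a ratio of linear forms in $\rho$ with nonnegative coefficients. All the $\rho_k$ are positive, so whether it vanishes does not depend on $w$, and $p_t$ is continuous in $w$. By dominated convergence, the regret at a finite horizon is continuous in $w$. At an infinite horizon it is an increasing limit of continuous functions. Thus the sets $D_k=\{w:g_k(w)\le\varepsilon\}$ are closed.

Theorem~\ref{th:bayes} gives $\sum_k\rho_kg_k(w)\le0$. Since $g_k\ge-KB_k$, it follows that $\sum_kw_kg_k(w)\le\varepsilon$. So every $w$ belongs to $D_k$ for some $k$ with $w_k>0$. By the Knaster--Kuratowski--Mazurkiewicz lemma, closed sets with this property have a common point.
\end{proof}

\section{The linear case}\label{sec:linear}

When the arms are related linearly, their number can be replaced by the dimension. In this section the arms form a finite subset $\cA$ of the unit ball of $\R^d$, the class $\Theta$ is any subset of that ball, and arm $a$ has mean $\langle\theta,a\rangle$. Fix a finite horizon $n$ and a function $B:\Theta\to(0,\infty)$. We write $\|x\|_V^2=x^\top Vx$.

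\begin{theorem}\label{th:linear}
Assume that for any $d+2$ models of $\Theta$, not necessarily distinct, some policy has $R_n\le B$ on each of them. Then there is a policy such that, for all $\theta\in\Theta$,
\[
R_n(\theta)\le Cd^2\log(d+1)\log^2(n+1)\,B(\theta).
\]
\end{theorem}

The next lemma plays the role of the frontier. Put $\beta=1+\log(2d+4)$.

\begin{lemma}\label{lem:linear}
Under the hypothesis of Theorem~\ref{th:linear}, let $V$ be positive definite, let $q\in\R^d$, and put $g(a)=1/n+\|a\|^2_{V^{-1}}$. There is a probability distribution $p$ on $\cA$ such that
\begin{equation}\label{eq:linear}
\sum_ap(a)\Delta_a(\theta)\le2e\,B(\theta)\exp\Big(\frac\beta2\|\theta-q\|_V^2\Big)\sum_ap(a)g(a)\qquad\text{for all }\theta\in\Theta.
\end{equation}
\end{lemma}

\begin{proof}
First fix $d+2$ models and a policy that meets $B$ on them. Run this policy on the Gaussian model $q$. Let $\sigma\le n$ be the first round with $\sum_{s\le\sigma}g(I_s)\ge1$. For one of the fixed models $\theta$, write $D=\|\theta-q\|_V^2$. By the Cauchy--Schwarz inequality, $\sum_{s<\sigma}\langle\theta-q,I_s\rangle^2\le D$.

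The arms $I_1,\dots,I_\sigma$ are determined by the seed and the rewards before round $\sigma$. The likelihood ratio of these rewards under $\theta$ against $q$ satisfies $L\ge e^{Z-D/2}$, where $Z=\sum_{s<\sigma}\langle\theta-q,I_s\rangle\xi_s$ and $\xi_s$ is the noise of round $s$. The event $\{s<\sigma\}$ is known before $\xi_s$ is observed, so $\E_qe^{-\lambda Z}\le e^{\lambda^2D/2}$. With $\lambda=\log(2d+4)$, Markov's inequality gives
\[
\P_q\big(Z<-1-\lambda D/2\big)\le\frac1{2d+4}.
\]
Hence there is an event $A$, with $\P_q(A)\ge1/2$, on which $L\ge e^{-1-\beta D/2}$ for all the $d+2$ models.

Let $w(a)=\E_q[\one_AN_a(\sigma)]$. Then $\sum_aw(a)g(a)\ge1/2$, and for each of these models,
\[
\sum_aw(a)\Delta_a(\theta)\le e^{1+\beta D/2}\,\E_q\Big[L\sum_{s\le\sigma}\Delta_{I_s}(\theta)\Big]\le e^{1+\beta D/2}B(\theta).
\]
After rescaling $w$, we obtain a point of the compact convex set $W=\{w\ge0:\sum_aw(a)g(a)=1\}$ that satisfies
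\begin{equation}\label{eq:halfspace}
\sum_aw(a)\Delta_a(\theta)\le2e\,B(\theta)\exp\Big(\frac\beta2\|\theta-q\|_V^2\Big)
\end{equation}
for the $d+2$ models.

The left side of \eqref{eq:halfspace} is a linear function of $\big(\sum_aw(a),\sum_aw(a)a\big)\in\R^{d+1}$. So each $\theta\in\Theta$ defines a compact convex subset of the image of $W$ in $\R^{d+1}$, and any $d+2$ of these subsets intersect. By Helly's theorem they all do. Normalizing a corresponding $w$ gives $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
Put $\Lambda=d\log(n+1)$ and $\gamma=\beta(\Lambda+4)$. In round $t$, let $V_t=\mathrm{Id}+\sum_{s<t}I_sI_s^\top$ and $\hat\theta_t=V_t^{-1}\sum_{s<t}Y_sI_s$, where $Y_s$ is the reward of round $s$. Draw $I_t$ from the distribution of least Euclidean norm that satisfies \eqref{eq:linear} with $V=V_t/\gamma$ and $q=\hat\theta_t$.

We use two facts from \cite[Lemma~11 and Theorem~2]{APS11}. First,
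\[
\sum_{t\le n}\|I_t\|^2_{V_t^{-1}}\le2\log\det V_{n+1}\le2\Lambda.
\]
Second, for every $x>0$, with probability at least $1-e^{-x}$ one has $\|\hat\theta_t-\theta\|_{V_t}\le1+\sqrt{\log\det V_t+2x}$ for all $t$.

Let $X=\frac{\beta}{2\gamma}\max_{t\le n}\|\hat\theta_t-\theta\|_{V_t}^2$. The second fact gives $\P_\theta(X>1+x/2)\le e^{-x}$, so $\E_\theta e^X\le2e$. Now apply \eqref{eq:linear} to the true model in each round:
\[
R_n(\theta)\le2e\,B(\theta)\,\E_\theta\sum_{t\le n}\exp\Big(\frac{\beta}{2\gamma}\|\hat\theta_t-\theta\|_{V_t}^2\Big)\Big(\frac1n+\gamma\|I_t\|^2_{V_t^{-1}}\Big)\le4e^2(1+2\gamma\Lambda)\,B(\theta).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lb}

We first prove the converse of Theorem~\ref{th:upper}, which was used in the proof of Theorem~\ref{th:helly}. It holds for every class and every policy, with no assumption of consistency or symmetry. We then examine the losses in our upper bounds.

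\begin{theorem}\label{th:lower}
Let $\lambda>0$ and suppose that $\Gamma(M)>eK\lambda$. Then there are a finite horizon $n$ and models $\theta^1,\dots,\theta^K\in\Theta$ such that every policy satisfies
\[
\E_{\theta^i}N_i(n)>\lambda\,M_i(\theta^i,n)\qquad\text{for some }i.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:gamma}, there are $\eta$, $q$ and $\theta^1,\dots,\theta^K$ such that, with $n=|\eta|+1$,
\[
(\eta_i+1)\exp\Big(-\frac\alpha2\|\theta^i-q\|_\eta^2\Big)>eK\lambda\,M_i(\theta^i,n)\qquad\text{for all }i.
\]
Given a policy, choose $i$ with $\P_q(F(\eta)=i)\ge1/K$. Apply Lemma~\ref{lem:frontier}, and then \eqref{eq:holder} with $a=\alpha$. Since $K^{-\alpha/(\alpha-1)}=1/(eK)$,
\[
\E_{\theta^i}N_i(n)\ge\frac{\eta_i+1}{eK}\exp\Big(-\frac\alpha2\|\theta^i-q\|_\eta^2\Big)>\lambda\,M_i(\theta^i,n).\qedhere
\]
\end{proof}

One cannot look at fewer than $K$ models in Theorem~\ref{th:helly}. Let $\theta^k$ have mean $-1$ on arm $k$ and mean $0$ elsewhere. Any $K-1$ of these models share an optimal arm and can be played with zero regret. Yet every policy has $R_1(\theta^k)\ge1/K$ for some $k$.

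The next theorem shows that the iterated logarithm has the right order. Its second part adapts the argument of Farrell \cite{Far64} for sequential tests.

\begin{theorem}\label{th:loglog}
Let $\Theta=\{(0,-\Delta),(-\Delta,0):0<\Delta\le1\}$. For any two models of $\Theta$, some policy has $R_\infty(\theta)\le9/\Delta(\theta)$ on both. However, for every policy there are models $\theta\in\Theta$ with arbitrarily small gap $\Delta$ such that
\[
R_\infty(\theta)\ge\frac{\log\log(1/\Delta)}{44\,\Delta}.
\]
\end{theorem}

\begin{proof}
For the first claim we may assume that the models are $\theta=(0,-\Delta)$ and $\theta'=(-\Delta',0)$. We use a likelihood ratio rule, as in \cite{LR84}. Let $L_t$ be the likelihood ratio of $\theta'$ against $\theta$ before round $t$, and pull arm $2$ if and only if $L_t>1$. Under $\theta$, the process $\sqrt{L_t}\exp(\Delta^2N_2(t-1)/8)$ is a nonnegative supermartingale started at $1$. So arm $2$ is pulled more than $k$ times with probability at most $e^{-k\Delta^2/8}$. Summing over $k\ge0$ gives $\E_\theta N_2(\infty)\le1+8/\Delta^2\le9/\Delta^2$. The same argument applies to $\theta'$.

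For the second claim, fix a policy and let $q=(0,0)$. For $k\ge3$ put $a_k=4^{k^2}$, $b_k=a_k\log k$ and $\varepsilon_k=a_k^{-1/2}$. With $\eta=(a_k-1,a_k-1)$, choose an arm $i$ such that $\P_q(F(\eta)=i)\ge1/2$. Let $\theta^k$ be the model in which this arm has mean $-\varepsilon_k$. By \eqref{eq:holder} with $a=2$,
\[
\P_{\theta^k}\big(N_i(\infty)\ge a_k\big)\ge\frac1{4e}\ge\frac1{11}.
\]
Suppose that $\E_{\theta^k}N_i(\infty)\le b_k/22$ for all large $k$. By Markov's inequality, the event $A_k=\{a_k\le N_i(\infty)\le b_k\}$ has probability at least $1/22$ under $\theta^k$. This event is determined by the seed, the rewards of the other arm, and the first $\lfloor b_k\rfloor$ rewards of arm $i$. The other arm has mean $0$ under both $\theta^k$ and $q$. So \eqref{eq:holder}, with the roles of the two models exchanged, gives
\[
\P_q(A_k)\ge22^{-2}e^{-b_k\varepsilon_k^2}=\frac1{484\,k}.
\]
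On $A_k$ the smaller of $N_1(\infty)$ and $N_2(\infty)$ lies in $[a_k,b_k]$, and these intervals are disjoint. The events $A_k$ are thus disjoint while their probabilities have an infinite sum, which is absurd. Hence $R_\infty(\theta^k)>\log k/(22\varepsilon_k)$ for infinitely many $k$. It remains to note that $\log\log(1/\varepsilon_k)\le2\log k$.
\end{proof}

A polynomial factor in $K$ cannot be avoided either.

\begin{theorem}\label{th:polyK}
For all large $K$ there is a finite class $\Theta\subset[-2,0]^K$ with the following property at the horizon $n=K^4$. Any $K$ of its models admit a policy with regret at most $C\log K$ on each of them, but every policy has regret at least $cK$ on some model of $\Theta$.
\end{theorem}

\begin{proof}
Let $m=K-2$. By the Gilbert--Varshamov argument, there are a constant $c_0>0$ and, for large $m$, a linear code $\mathcal Z\subset\{0,1\}^{m+1}$ such that all nonzero words of $\mathcal Z$ and of its dual have weight larger than $c_0m+1$. (A random subspace of half dimension will do.) In particular, any $c_0m+1$ or fewer coordinates of a uniform word of $\mathcal Z$ are independent fair bits.

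Put $\gamma=1/(10K^2)$. To a word $z=(z_0,\dots,z_m)\in\mathcal Z$ we associate the following model. Arm $j\le m$ has mean $-1-z_j$. Arm $m+1+z_0$ has mean $0$, and the remaining arm has mean $-\gamma$.

Given $K$ models, pull $s$ arms chosen uniformly and independently among the first $m$. Then commit to the best arm of the most likely of the $K$ models. For two distinct words, each pull has Hellinger affinity at most $1-c_0(1-e^{-1/8})$. By a union bound, the error probability is at most $1/n$ for $s=\lceil C\log K\rceil$. The regret is at most $2s+\gamma$.

Now take any policy, and let $z$ be uniform on $\mathcal Z$. Let $\P$ be the joint law of $z$ and the history, and let $\P'$ be the same law when the last two arms both give rewards of mean $0$. By Pinsker's inequality, their total variation distance is at most $\gamma\sqrt n/2=1/20$. Let $W=\sum_{t\le n}\Delta_{I_t}$, computed with the true gaps.

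If the policy pulls more than $c_0m$ distinct arms among the first $m$, then $W\ge c_0m$. If it does not, then under $\P'$ the bit $z_0$ is uniform given the history. With conditional probability at least $1/2$, the optimal arm is then pulled at most $n/2$ times, and $W\ge n\gamma/2=K^2/20$. So $\P'(W\ge cK)\ge1/2$, and therefore $\P(W\ge cK)\ge9/20$.
\end{proof}

Finally we turn to the factor $K$ in Theorem~\ref{th:bayes}. Call a rule \emph{myopic} if it chooses $I_t$, possibly at random, using only the horizon, the past arms and rewards, and the past and present posterior distributions of the vector of means. Thompson sampling is myopic, and so is Policy~2 when $\tau$ is deterministic.

\begin{theorem}\label{th:myopic}
For every myopic rule, every $K\ge2$ and every $\varepsilon>0$, there are a horizon and a prior on models with rewards in $[-1,1]$ for which the Bayes regret of the rule is at least $K-\varepsilon$ times the optimal Bayes regret, and the latter is positive.
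\end{theorem}

\begin{proof}
Let $\delta\in(0,1)$ and $\gamma\in(0,1/2]$. The best arm $\star$ is uniform on $\{1,\dots,K\}$. It has mean $\gamma$, and the other arms have mean $0$. In problem $0$ all rewards lie in $\{-1,1\}$. Problem $j\in\{1,\dots,K\}$ differs in one respect. Each pull of arm $j$, independently with probability $\delta$, gives instead a reward in $\{-r_\star,r_\star\}$ with the same mean. Here $r_1,\dots,r_K$ are distinct numbers in $[1/2,1)$, so such a reward reveals $\star$.

In problem $j$, pulling arm $j$ until $\star$ is revealed, and arm $\star$ afterwards, gives Bayes regret at most $\gamma(1-1/K)/\delta$. The first round alone costs every policy $\gamma(1-1/K)>0$.

Until $\star$ is revealed, the posterior in problem $j$ is the same as in problem $0$, so a myopic rule behaves in the same way. Its Bayes regret in problem $j$ is therefore at least
\[
\E_0\sum_{t\le n}\Delta_{I_t}(1-\delta)^{N_j(t-1)},
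\]
where $\E_0$ refers to problem $0$. By convexity, the average of these bounds over $j$ is at least $\sum_{t\le n}(1-\delta)^{(t-1)/K}\,\E_0\Delta_{I_t}$. In problem $0$, each reward is within total variation $\gamma/2$ of a fair sign, so $\E_0\Delta_{I_t}\ge\gamma(1-1/K-n\gamma)$. Hence, for some $j$, the ratio to the optimum is at least
\[
(1-2n\gamma)\,\delta\sum_{t=0}^{n-1}(1-\delta)^{t/K}.
\]
This tends to $K$ if we let $\gamma\to0$, then $n\to\infty$, and then $\delta\to0$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:lil}}

Let $Z_s=s(\hat\theta_{j,s}-\theta_j)$. Doob's inequality, applied to $e^{\pm\lambda Z_s}$, gives $\P(\max_{s\le m}|Z_s|\ge u)\le2e^{-u^2/(2m)}$. If $2^k\le s<2^{k+1}$ and $Z_s^2>xs\,\ell(s)$, then $Z_s^2>x2^k\log(k+3)$. Taking $m=2^{k+1}$ and $x=8+4z$ with $z\ge0$, and summing over $k$, we get
\[
\P(X_j>8+4z)\le2\sum_{k\ge0}(k+3)^{-2-z}\le2\cdot3^{-z}\sum_{r\ge3}r^{-2}\le e^{-z}.
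\]
So $X_j$ is stochastically dominated by $8+4\xi$, where $\xi$ is a standard exponential variable. It follows that $\E e^{X_j/8}\le e\,\E e^{\xi/2}=2e$. \qed

\end{document}
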